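\documentclass[a4paper]{article}
\usepackage{amssymb,amsfonts,mathrsfs,amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\cc{\mathbb{C}}
\def\AA{\mathbb{A}}
\def\cp{\rtimes}
\def\cinf{C^{\infty}}
\def\cinfc{C^{\infty}_c}
\def\Ac{\mathscr{A}}
\def\Bc{\mathscr{B}}
\def\Cc{\mathscr{C}}
\def\Ec{\mathscr{E}}
\def\Fc{\mathscr{F}}
\def\Hc{\mathscr{H}}
\def\Kc{\mathscr{K}}
\def\Rc{\mathscr{R}}
\def\Tc{\mathscr{T}}
\def\Vc{\mathscr{V}}
\def\dd{\mathbf{d}}
\def\bb{\overline{b}}
\def\i{\mathrm{i}}
\def\top{\mathrm{top}}
\def\reg{\mathrm{reg}}
\def\CL{\mathrm{CL}}
\def\Td{\mathrm{Td}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\res}{res}
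\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\cqfd}{\hfill\rule{1ex}{1ex}}

\begin{document}

\begin{center}
{\bf IMPROPER ACTIONS AND THE TODD CLASS:\\ A SHORT PROOF OF THE INDEX FORMULA AT UNITS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\begin{abstract}
For an arbitrary action of a Lie groupoid on a submersion, Perrot showed that the excision map of the pseudodifferential extension acts on proper geometric cocycles localized at units as multiplication by the Todd class. We give a short proof in the same generality. Symbols are expanded in normal coordinates and coupled to a Thom form of the diagonal, written as a Fourier integral. The Todd class is the Jacobian of one affine change of variables in this integral. The argument uses no Dirac operator, no heat kernel asymptotics and no earlier index theorem.
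\end{abstract}

\vskip 0.5cm

\section{Introduction}

In \cite{P10,P11} Perrot developed an index theory for pseudodifferential operators twisted by a groupoid action which may be neither proper nor isometric. Our purpose is to simplify the proof of its main cohomological formula.

Let $G\rightrightarrows B$ be a Hausdorff Lie groupoid and $\pi:M\to B$ a $G$-equivariant surjective submersion with fibers of dimension $n$. Write $\CL^k_c(M)$ for the bundle of compactly supported classical operators of order $\leq k$ on the fibers, and $S^*_\pi M$ for the vertical cosphere bundle. Put
$$
\Ec=\cinfc(B,\CL^0_c(M))\cp G\ ,\qquad \Ac=\cinfc(S^*_\pi M)\cp G\ ,\qquad \Cc=\cinfc(B)\cp G\ .
$$
The leading symbol maps $\Ec$ onto $\Ac$, and its kernel $\Bc$ consists of the operators of order $\leq -1$. By \cite{P10} the excision map $E^*$ of this extension fits into a commutative square
\begin{equation}\label{square}
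\vcenter{\xymatrix{
HP^\bullet(\Bc) \ar[r]^{E^*} & HP^{\bullet+1}(\Ac)  \\
HP_\top^{\bullet}(\Cc)_{[B]} \ar[u]^{\tau_*} \ar[r]^{\pi^!_G\quad} & HP_\top^{\bullet+1}(\Ac)_{[S^*_\pi M]} \ar[u] }}
\end{equation}
whose lower groups are the cyclic cohomologies localized at units. The map $\pi^!_G$ is defined by residues involving complete symbols. The following result, Theorem 5.4 of \cite{P11}, evaluates it on the classes of geometric cocycles, which we recall in section \ref{sgeo}.\\

\noindent{\bf Theorem \ref{tmain}} {\it For every proper geometric cocycle $(N,E,\Phi,c)$ localized at units, the equality
$$
\pi^!_G[N,E,\Phi,c]=[N\times_BS^*_\pi M\,,\,E\times_BS^*_\pi M\,,\,\pi_*^{-1}(\Phi)\,,\,\Td(T_\pi M\otimes\cc)\wedge\pi^*(c)]
$$
holds in $HP_\top^{\bullet+1}(\Ac)_{[S^*_\pi M]}$. The Todd class is taken in the invariant leafwise cohomology of $E\times_BS^*_\pi M$.}\\

\noindent The powers of $2\pi\i$, which are implicit in \cite{P11}, are specified in (\ref{todd}) and Remark \ref{rnorm}.

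The original proof rests on the calculus of \cite{P9}. Symbols acting on differential forms are viewed there as a bimodule over themselves, and one constructs a doubly filtered algebra of operators on this bimodule, generalized Laplacians, a trace on their heat operators, and two kinds of Dirac operators. The two decisive evaluations in \cite{P11} are obtained by adapting the corresponding proofs of \cite{P9}. The same calculus is used in \cite{PR}. A second route goes through deformation quantization. It has been followed for proper cocompact actions \cite{PPT} and for discrete groups \cite{GKN}, and it takes the algebraic index theorem \cite{NT} as an input. We know of no other proof of the full statement.

Here the whole calculus of \cite{P9} is replaced by scalar symbols and two sets of auxiliary variables. We expand symbols in normal coordinates $y$, with dual variables $p$, around a variable base point. We then adjoin odd variables $\psi$ and their covariant differentials $\zeta$, and add the term $-\i\psi\cdot y$ to the connection. For the connection which differentiates only the base point, integration over $\psi$ and $\zeta$ produces the Dirac current of the diagonal, and hence the Wodzicki residue. For a linear connection of curvature $R$, it produces
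$$
\frac{1}{(2\pi)^n}\int \exp\Big(\i\, y\cdot\frac{1-e^{-R}}{R}(\zeta-Rp)\Big)\,dy\,d\zeta=\det\frac{R}{1-e^{-R}}\ .
$$
The two connections are joined by a straight line. Both evaluations are exact, and no limit is taken.

Several ingredients are borrowed. The plan of evaluating one JLO cocycle \cite{JLO} on two superconnections, its version with values in an $X$-complex, and the term $\epsilon\ln Q$ are due to Perrot \cite{P02,P9,P11}. Our formal Fourier integral is a commutative counterpart of his trace. Passing to jets is the method of formal geometry \cite{F,NT,FFS}. The variables $\psi,\zeta$ give a Fourier version of the Thom form of Mathai and Quillen \cite{MQ}; another link between that form and the JLO cocycle is studied in \cite{Ro}. Berline and Vergne \cite{BV} obtained the $\widehat A$-genus from the Jacobian of an exponential map. In our case the group is the affine group. What appears to be new is the way these ingredients are combined in section \ref{sthom}. From \cite{P10,P11} the proof takes only the constructions which define the two sides of the formula.\\

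The paper is arranged as follows. Section \ref{sres} recalls the map $\pi^!_G$. Section \ref{sgeo} recalls geometric cocycles and proves the JLO identity that we need. Section \ref{sloc} writes $\pi^!_G$ as a JLO cocycle. Section \ref{sthom} computes this cocycle and proves the theorem. All commutators are graded, and the Koszul sign rule is in force throughout.

\section{The residue formula}\label{sres}

For an algebra $\Ac$, let $T\Ac$ be its non-unital tensor algebra and $J\Ac$ the kernel of the multiplication $T\Ac\to\Ac$. The complex $X(T\Ac):T\Ac\rightleftarrows\Omega^1T\Ac_\natural$ has boundary $\partial=\natural\dd+\bb$. We call a linear form on it \emph{adic} if it vanishes on some step of the $J\Ac$-adic filtration. Adic cochains compute $HP^\bullet(\Ac)$ \cite{CQ}.

For a convolution algebra, a tensor of length $m$ is a function of $m$ arrows. By a \emph{loop} we mean a composable $m$-tuple whose product is a unit. The cohomology localized at units is computed by the adic cochains which are distributions of bounded order supported on the loops \cite{P10}.

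In canonical coordinates $(x,p)$ on the cotangent bundle of a fiber, put $L=p\cdot\partial_p$ and $dp\cdot dx=\sum dp_j\wedge dx^j$. The cosphere bundle is oriented by $\iota_L(dp\cdot dx)^n$. The Wodzicki residue of a compactly supported symbol $a$ is
\begin{equation}\label{wod}
\res(a)=\frac{1}{(2\pi)^n}\int\iota_L\Big(a_{-n}(x,p)\,\frac{(dp\cdot dx)^n}{n!}\Big)\ .
\end{equation}
We use two classical facts \cite{Wo,Gu,KV}.
\begin{itemize}
\item[(R1)] The residue is a trace. The density in $x$ obtained by integrating (\ref{wod}) over the spheres does not depend on the coordinates.
\item[(R2)] Let $P(z)$ be a holomorphic family of compactly supported classical operators of order $k-z$. Then $\Tr P(z)$ continues meromorphically, with at most a simple pole at $0$, of residue $\res P(0)$.
\end{itemize}
Write $\Pf$ for the finite part at $z=0$. If $P(0)=0$, then (R2) applied to $P(z)/z$ gives
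\begin{equation}\label{pf}
\Pf\Tr P(z)=\res P'(0)\ .
\end{equation}

The definition of $\pi^!_G$ involves three auxiliary choices. The first is a family $Q$ of positive elliptic operators of order one on the fibers, with properly supported powers $Q^{-z}$ and $Q^0=1$. The second is a linear splitting $\sigma:\Ac\to\Ec$, built from charts and a partition of unity. It induces $\sigma_*:T\Ac\to T\Ec$. The third is a generalized connection $h(b,b'):\cinfc(M_{b'})\to\cinfc(M_b)$. All we use about $h$ is that $h(b,b)=1$ and that its derivatives on the diagonal are differential operators.

For $e_1,\ldots,e_m\in\Ec$ put $P_i=e_i(g_i)\,U_{g_i}\,h(s(g_i),r(g_{i+1}))$, with indices modulo $m$. Here $U_g$ is the action of $g$ on functions. Define jets of functions at the loops by
\begin{align*}
\Tr_R(e_1\otimes\cdots\otimes e_m)&=\Pf\Tr(Q^{-z}P_1\cdots P_m)\ ,\\
\Tr_R(\natural\, e_1\otimes\cdots\otimes e_{m-1}\dd e_m)&=\Pf\Tr(P_1\cdots P_{m-1}Q^{-z}P_m)\ .
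\end{align*}
For a localized cocycle $\varphi$ over $\Cc$, the cochain $\varphi\circ\Tr_R$ is adic because $h(b,b)=1$, and
\begin{equation}\label{shriek}
\pi^!_G(\varphi)=\varphi\circ\Tr_R\circ\,\partial\circ\sigma_*\ .
\end{equation}
This agrees with the explicit formulas of \cite[\S2]{P11}. Indeed $\varphi\circ\partial=0$, and $\Tr_R\partial$ differs from $\partial\Tr_R$ only in the position of $Q^{-z}$. By (\ref{pf}), moving $Q^{-z}$ from the left of $P_i$ to its right changes the finite part by $\res(P_1\cdots[\ln Q,P_i]\cdots P_m)$. These are the terms displayed there.

We shall modify $\varphi\circ\Tr_R$ by cochains of the following kind.

\begin{definition}
An adic cochain over $\Ec$ is \emph{local} if its value on a tensor of length $m$ is a finite sum of terms of the following form. One selects, in charts, a homogeneous component of the symbol of each factor, and applies to their product a distribution supported on the loops of $S^*_\pi M\cp G$. The orders of the distributions must be bounded above, and the sum of the selected degrees bounded below, uniformly in $m$. We write $\equiv$ for equality modulo local cochains.
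\end{definition}

\begin{lemma}\label{lloc}
If $\ell$ is local, then $\ell\circ\sigma_*$ is a cochain over $\Ac$ localized at units. Hence $\ell\circ\partial\circ\sigma_*$ is a coboundary in the localized complex.
\end{lemma}
{\it Proof:} Each homogeneous component of $\sigma(a)$ is a differential operator applied to $a$. This gives the conditions on support and order. Let $\Rc$ be the ideal of $T\Ec$ generated by $\Bc$. The lower bound on degrees shows that $\ell$ vanishes on chains containing a high power of $\Rc$. Since $\sigma_*(J\Ac)\subset J\Ec+\Rc$ and $(J\Ec+\Rc)^{2k}\subset (J\Ec)^k+\Rc^k$, the cochain $\ell\circ\sigma_*$ is adic. \cqfd

\section{Geometric cocycles and superconnections}\label{sgeo}

A geometric cocycle localized at units \cite[\S3]{P11} consists of the following data:
\begin{itemize}
\item a surjective submersion $\nu:N\to B$ and a $\nu^*G$-equivariant submersion $E\to N$;
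\item a flat connection $\Phi\rightrightarrows F$ on the groupoid $\Gamma=E\cp\nu^*G$, with $F$ oriented;
\item a total cocycle $c$ of $\Gamma$ with values in the leafwise forms of $F$ twisted by densities, normalized and properly supported over $N$.
\end{itemize}
Thus $F$ is a foliation of $E$, and $\Phi$ is a multiplicative foliation of $\Gamma$ whose leaves are \'etale over those of $F$. Every arrow extends to a germ of diffeomorphism between leaves of $F$, and invariance will always refer to these germs. From now on differential forms are leafwise, and $d$ is the leafwise differential. The cocycle is \emph{proper} if $\Gamma$ is a proper groupoid.

Let $\Kc$ be a $\Gamma$-equivariant bundle of graded algebras over $\Lambda F^*$. Denote by $\Hc(\Kc)$ the direct sum over $m\geq1$ of the spaces of properly supported functions $a(\gamma_1,\ldots,\gamma_m)\in\Kc_{r(\gamma_1)}$ of composable arrows. Each variable carries the usual convolution density, which we omit from the notation. The product is
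$$
(aa')(\gamma_1,\ldots,\gamma_{m+m'})=a(\gamma_1,\ldots,\gamma_m)\cdot U_{\gamma_1\cdots\gamma_m}a'(\gamma_{m+1},\ldots,\gamma_{m+m'})\ .
$$
Let $\Hc^1(\Kc)$ be the bimodule of such functions in which one variable is marked. The mark is odd and is written to the right of the forms. Marking a function in all possible ways defines an odd derivation $\dd:\Hc(\Kc)\to\Hc^1(\Kc)$. Sections of $\Kc$ over $E$ act as multipliers on both spaces, and $\dd$ is linear over them.

For $\Kc=\Lambda F^*$ we write $\Hc$. Restrict unmarked and marked functions to the loops, and take the marked ones modulo cyclic rotation. This gives a complex $X_E$ with boundary
$$
\partial=\natural\dd+\bb+d\ ,\qquad \bb\,\natural(a\,\dd a')=(-1)^{|a|}[a,a']\ .
$$

A \emph{superconnection} is an odd operator $\AA$ whose square is a multiplier, and whose commutator is a derivation of $\Hc(\Kc)$ and $\Hc^1(\Kc)$ extending $d$ and anticommuting with $\dd$. Invariant connections are examples, and one may add to them any odd multiplier, invariant or not. A \emph{closed trace} is an invariant, even, $\Lambda F^*$-linear map $\tau$ from a $\Kc$-bimodule to $\Lambda F^*$ which kills commutators and satisfies $\tau[\AA,v]=d\tau(v)$. Applied pointwise on the loops, it takes values in $X_E$. Since the product of a loop is a unit, marked words may be rotated under $\tau$, and
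$$
\bb\,\tau(a\,\dd a')=(-1)^{|a|}\tau[a,a']\ ,\qquad \natural\dd\,\tau(a)=\tau(\dd a)\ .
$$

Let $\rho$ be a homomorphism from a tensor algebra $T$ to the even part of $\Hc(\Kc)$. We identify $a_i\in T$ with its image, put $u_i=[\AA,a_i]$, and set
$$
\langle v_1,\ldots,v_k\rangle=\int_{\Delta_k}e^{-t_0\AA^2}v_1e^{-t_1\AA^2}\cdots v_ke^{-t_k\AA^2}\,dt\ .
$$
In all our cases $\AA^2$ is the sum of a term with an explicit exponential and a nilpotent term. Then $e^{-t\AA^2}$ is given by a finite Duhamel expansion. The JLO character is the map from $\Omega T$ to $X_E$ defined by
\begin{align}
\chi^\tau(\rho,\AA)(a_0\dd a_1\cdots\dd a_k)&=\sum_{i=0}^k(-1)^{i(k-i)}\,\tau\langle u_{i+1},\ldots,u_k,a_0,u_1,\ldots,u_i\rangle\nonumber\\
&\quad+\sum_{i=1}^k\tau\big(a_0\langle u_1,\ldots,u_{i-1},\dd a_i,u_{i+1},\ldots,u_k\rangle\big)\ .\label{jlo}
\end{align}
The next lemma is standard \cite{JLO,Q,P02}. We include its proof because we shall need to know which identities it uses.

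\begin{lemma}\label{ljlo}
One has $\partial\circ\chi^\tau(\rho,\AA)=\chi^\tau(\rho,\AA)\circ(b+B)$. If $\AA_s$ is a linear path of superconnections, then
$$
\chi^\tau(\rho,\AA_1)-\chi^\tau(\rho,\AA_0)=\partial\circ\eta+\eta\circ(b+B)\ ,\qquad \eta=\int_0^1\chi^\tau(\rho,d_s+\AA_s)\ .
$$
\end{lemma}
{\it Proof:} Integration by parts on the simplex gives
\begin{equation}\label{parts}
\langle\ldots,v,[\AA^2,a],v',\ldots\rangle=\langle\ldots,va,v',\ldots\rangle-\langle\ldots,v,av',\ldots\rangle\ .
\end{equation}
At either end of the bracket, $a$ comes out as an outer factor. Moreover, inserting $1$ in a bracket at all possible places and summing gives back the bracket. For a marked word this implies that the signed sum of the cyclic rotations of $\tau\langle v_0,\ldots,v_k\rangle$ equals $\tau(v_0\langle v_1,\ldots,v_k\rangle)$.

Call $\chi'$ and $\chi''$ the two sums in (\ref{jlo}). Since $\AA$ commutes with $\AA^2$, the differential $d$ acts on their entries by $a_0\mapsto u_0$, $u_j\mapsto[\AA^2,a_j]$ and $\dd a_i\mapsto-\dd u_i$.

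In $d\chi'$ the terms containing $u_0$ add up to $\chi'B$, by the rule for inserting $1$. By (\ref{parts}) and the Leibniz rule, the other terms give $\chi'b$ together with the outer terms
$$
\sum_{i=1}^k(-1)^{i(k-i)+k}\,\tau[W_i,a_i]\ ,\qquad W_i=\langle u_{i+1},\ldots,u_k,a_0,u_1,\ldots,u_{i-1}\rangle\ .
$$
The $i$-th term of $\chi''$ equals $(-1)^{i(k-i)}\tau(W_i\,\dd a_i)$, so the outer terms cancel against $\bb\chi''$.

In $\natural\dd\chi'+d\chi''$, sum the rotations in the first summand. The terms containing $\dd u_i$ then cancel in pairs. Those containing $\dd a_0$ or $u_0$ add up to $\chi''B$. Those containing some $[\AA^2,a_j]$ add up to $\chi''b$, again by (\ref{parts}).

This proves the first formula. The second follows by applying the first over $[0,1]$. \cqfd\\

We can now recall the class $[N,E,\Phi,c]$. Besides (\ref{jlo}), its definition in \cite{P11} uses three maps.
\begin{itemize}
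\item The homomorphism $\rho_*:T\Cc\to\Hc$ pulls each tensor factor back to $\Gamma$, with a cut-off function on $N$ inserted at its range and source.
\item The Goodwillie chain map $\Upsilon:X(T)\to\widehat\Omega T$ is called $\gamma$ in \cite{P11}. It is adically continuous. It only regroups tensor factors, keeping their cyclic order, so it commutes with $\sigma_*$.
\item The cocycle $\lambda'(c):X_E\to\cc$ multiplies a function on the right by a kernel which is linear in $c$, and integrates over the loops. Under the Cuntz-Quillen identification of tensors with noncommutative forms, it is the functional
$$
a_0\dd a_1\cdots\dd a_k\ \longmapsto\ \int_{\rm loops}a_0(\gamma_0)\,U_{\gamma_0}a_1(\gamma_1)\cdots U_{\gamma_0\cdots\gamma_{k-1}}a_k(\gamma_k)\wedge c(\gamma_1,\ldots,\gamma_k)\ .
$$
It vanishes on high powers of the kernel of the convolution map.
\end{itemize}
Put
$$
\varphi^\tau(\rho,\AA)=\lambda'(c)\circ\chi^\tau(\rho,\AA)\circ\Upsilon\ .
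$$
By definition $[N,E,\Phi,c]$ is the class of $\varphi=\varphi^{\rm id}(\rho_*,d)$, for $\Kc=\Lambda F^*$ with the identity as trace.

For all the superconnections below, the elements $u_i$ lie in a nilpotent ideal. Hence $\chi$ and $\eta$ vanish on $\Omega^kT$ for large $k$. Multipliers and commutators with $\AA$ preserve the kernel of the convolution map. Therefore the cochains over $\Ec$ that we derive from $\chi$ and $\eta$ are all adic.

\section{Localization at units}\label{sloc}

Fix a proper geometric cocycle, and put
$$
Z=E\times_BM\ ,\qquad Y=E\times_BS^*_\pi M\ .
$$
These manifolds are foliated by the preimages of $F$, and $\Gamma$ acts properly on them. Let $\Vc$ be the vertical tangent bundle of $Z\to E$. By averaging with a cut-off function \cite{Cr}, we choose three invariant objects: a horizontal distribution $H$ on $Z$ above $F$, a metric on $\Vc$, and a leafwise metric connection $\nabla$ on $\Vc$. This is the only use of properness.

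The distribution $H$ gives a connection $\nabla^H$ on the bundle of fiberwise functions. Its curvature $\theta$ takes values in vertical vector fields. Pulling back operators to $E$, with the same cut-off as in $\rho_*$, gives a homomorphism $\mu:T\Ec\to\Hc(\Lambda F^*\otimes\CL(Z))$. Adjoin an odd parameter $\epsilon$, with $\epsilon^2=0$, and set
$$
\nabla_Q=\nabla^H+\epsilon\ln Q\ .
$$
Commutators with $\nabla_Q$ are classical operators. Whenever $\epsilon$ is present, we expand $\chi=\chi_0+\epsilon\chi_1$ and put $\varphi_1=\lambda'(c)\circ\chi_1\circ\Upsilon$.

The following proposition corresponds to \cite[Proposition 4.1]{P11}.

\begin{proposition}\label{pres}
The class $\pi^!_G[N,E,\Phi,c]$ is represented by $\varphi_1^{\res}(\mu,\nabla_Q)\circ\sigma_*$.
\end{proposition}
{\it Proof:} The operator trace of a word can be regularized by inserting powers of $Q$ of total exponent $-z$ and taking the finite part. In (\ref{jlo}) we insert these powers as multipliers, so that the resulting cochains $\varphi^\reg$ are adic. By (\ref{pf}), moving the powers changes the result only by residues, and the same holds for the terms in which $d$ hits a power. The number of derivatives and multipliers in our words is bounded, so these residues form local cochains. Thus the regularized trace is cyclic and closed modulo local cochains. The proof of Lemma \ref{ljlo} uses no other property of the trace, so that lemma holds for it modulo local cochains.

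We first eliminate $h$, by a form of Connes' trick \cite[p.~229]{C}. Let $\Fc=\cinf(M)$, and factor
$$
h(b,b')=V'(b)\,V(b')\ .
$$
Here $V'(b)$ restricts a function to $M_b$, and $V(b')\xi\in\Fc$ is the function whose restriction to each $M_b$ is $h(b,b')\xi$. Only the germ of $h$ on the diagonal matters. Pull $V$ and $V'$ back to $E$. Since $V'V=1$, the formula
$$
\Theta(a)(\gamma_1,\ldots,\gamma_m)=V\,\mu(a)(\gamma_1,\ldots,\gamma_m)\,U_{\gamma_1\cdots\gamma_m}V'
$$
defines a homomorphism $\Theta:T\Ec\to\Hc(\Lambda F^*\otimes\End\Fc)$, where $\Gamma$ acts trivially on $\Fc$. No analysis on $\Fc$ is needed. In each cyclic word below, $V'$ or a derivative of $V'$ is followed by $V$ or a derivative of $V$. Such a pair is a derivative of $h$ on the diagonal, hence a differential operator, and the trace is taken on the fiber of $Z$ after these contractions.

The cyclic word $P_1\cdots P_m$ of section \ref{sres} is the cyclic product of the operators $V(r(g_i))\,e_i(g_i)U_{g_i}V'(s(g_i))$. The map $\chi^{\rm id}(\rho_*,d)\circ\Upsilon$ acts on a function of $(g_1,\ldots,g_m)$ by regrouping the variables, pulling back to $\Gamma$, differentiating and restricting to the loops. Modulo local cochains, these operations commute with the regularized trace. Hence
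$$
\varphi\circ\Tr_R\equiv\varphi^\reg(\Theta,d)\ .
$$
The connection $\widetilde\nabla=V\nabla^HV'+(1-VV')\,d\,(1-VV')$ differs from $d$ by a multiplier built from $V$, $V'$ and their derivatives. It satisfies $\widetilde\nabla V=V\nabla^H$ and $V'\widetilde\nabla=\nabla^HV'$. Therefore $\varphi^\reg(\Theta,\widetilde\nabla)\equiv\varphi^\reg(\mu,\nabla^H)$. Lemma \ref{ljlo}, applied to the segment from $d$ to $\widetilde\nabla$, now gives a cochain $\eta'$ and a local cochain $\ell$ with
\begin{equation}\label{modloc}
\varphi\circ\Tr_R=\varphi^\reg(\mu,\nabla^H)+\eta'\circ\partial+\ell\ .
\end{equation}
We remain free to choose the regularization in the first term on the right.

To compute the coboundary of that term, temporarily extend $d$ by the rule $d\epsilon=z$. The curvature of $\nabla_Q$ becomes
$$
z\ln Q+\theta-\epsilon[\nabla^H,\ln Q]\ .
$$
Its exponential is a finite Duhamel expansion around $Q^{-tz}$. For large $\mathrm{Re}\,z$ we may thus use the ordinary operator trace in (\ref{jlo}), which gives a character $\chi_0(z)+\epsilon\chi_1(z)$. The $\epsilon$-free part of Lemma \ref{ljlo} reads
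$$
\chi_0(z)\circ(b+B)=\partial\circ\chi_0(z)+z\,\chi_1(z)\ .
$$
Strictly speaking, the properly supported powers obey the group law and Duhamel's formula only up to smoothing families. These families vanish at $z=0$, so they do not affect finite parts.

Now $\Pf\chi_0(z)$ is a regularization of the character of $\nabla^H$, and (R2) gives $\Pf\big(z\chi_1(z)\big)=\chi_1^{\res}(\mu,\nabla_Q)$. Composing with $\lambda'(c)$ and $\Upsilon$, we get
$$
\varphi^\reg(\mu,\nabla^H)\circ\partial=\varphi_1^{\res}(\mu,\nabla_Q)\ .
$$
Compose (\ref{modloc}) with $\partial\circ\sigma_*$. The claim follows from (\ref{shriek}) and Lemma \ref{lloc}. \cqfd

\section{Thom superconnections}\label{sthom}

From now on $d\epsilon=0$, and only formal symbols occur. In a local orthonormal frame of $\Vc$, let $y$ be the fiber coordinates and $p$ the dual ones. Let $\omega$ be the connection matrix of $\nabla$ and $R=d\omega+\omega^2$ its curvature. Both are antisymmetric. Adjoin to the forms on $Z$ odd variables $\psi_1,\ldots,\psi_n$ and even variables $\zeta_1,\ldots,\zeta_n$ which transform like $p$, and put
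$$
d\psi=\zeta-\omega\psi\ ,\qquad d\zeta=R\psi-\omega\zeta\ .
$$
Then $d^2=0$ by the Bianchi identity.

Let $\Kc$ be the algebra of series $f=\sum_{k\leq k_0}f_k$. Here $f_k$ is smooth and homogeneous of degree $k$ in $p\neq0$, is a formal power series in $y$, and is polynomial in $\psi,\zeta,\epsilon$, with coefficients in the forms on $Z$. The product is that of symbols,
$$
f*f'=\sum_\beta\frac{(-\i)^{|\beta|}}{\beta!}\,\partial_p^\beta f\ \partial_y^\beta f'\ .
$$
It is the pointwise product if $f$ is independent of $p$, or if $f'$ is independent of $y$. We regard $\Kc$ as a $\Gamma$-bundle over $E$. The forms of positive degree, $\psi$ and $\epsilon$ generate a nilpotent ideal in it.

One has $f*e^{\i t\zeta\cdot y}=e^{\i t\zeta\cdot y}f(y,p+t\zeta)$. The Taylor series of $f(y,p+t\zeta)$ belongs to $\Kc$, since each power of $\zeta$ lowers the degree in $p$. Thus $\Tc=e^{\i\zeta\cdot y}\Kc$ is a $\Kc$-bimodule. On $\Tc$ define
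$$
I\big(e^{\i\zeta\cdot y}f\big)=\exp(\i\,\partial_y\cdot\partial_\zeta)f\,\big|_{y=\zeta=0}\ ,
$$
which is a finite sum in each degree. This is the formal value of the Fourier integral $(2\pi)^{-n}\int dy\,d\zeta$. The definition shows that $I$ kills $\partial_yv$ and $\partial_\zeta v$ for all $v\in\Tc$. Consequently $I$ obeys the change of variables formula for affine substitutions in $\zeta$ which differ from the identity by nilpotent terms. Indeed, along a path of such substitutions, the derivative of the transformed integrand is a divergence.

In $I(v)$ substitute $\psi=dp+\omega p$. This gives a series of homogeneous forms on $\Vc^*\setminus0$. Let $[I(v)]_0$ be its dilation invariant term. For $v$ compactly supported along the fibers of $Z\to E$, define
\begin{equation}\label{tau}
\tau(v)=\frac{1}{(2\pi\i)^n}\int_{Y/E}\iota_L\,[I(v)]_0\ .
\end{equation}
Vertical directions are placed first in fiber integrals, and also in the orientation of the leaves of $Y$. Only the terms containing $\psi_1\cdots\psi_n$ contribute to (\ref{tau}). Up to a constant, $\tau$ therefore applies $I$, takes the coefficient of $\psi_1\cdots\psi_n$, integrates its component of degree $-n$ over the spheres, and integrates along $Z\to E$.

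The linear connection acts on $\Kc$ by the commutator with $\nabla=d-\i\,p\cdot\omega y$.

\begin{lemma}\label{ltrace}
The map $\tau$ is a closed trace for every superconnection of the form $\nabla+\epsilon\ln|p|+f$ with $f\in\Kc$ odd.
\end{lemma}
{\it Proof:} The map is even and invariant by construction. It kills $y$-derivatives, because $I$ does. It kills $p$-derivatives, because the derivative of a function homogeneous of degree $1-n$ has integral zero over the sphere. Hence
$$
\tau(\partial_p^\beta f\,\partial_y^\beta v)=\tau(\partial_y^\beta f\,\partial_p^\beta v)\ ,
$$
and summing over $\beta$ gives the trace property. The commutator $[\ln|p|,v]$ is a sum of $y$-derivatives, so it is killed as well.

Finally $[\nabla,\cdot\,]$ is the sum of the covariant derivative, of $\zeta\cdot\partial_\psi$ and of $R\psi\cdot\partial_\zeta$. The second summand produces no term in $\psi_1\cdots\psi_n$, and the third is killed by $I$. The operations which precede the integral along $Z\to E$ are $O(n)$-invariant, up to the orientation character. So they carry the covariant derivative to the exterior derivative on $Z$, and Stokes' formula gives $\tau[\nabla,v]=d\tau(v)$. \cqfd\\

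We now map symbols into $\Kc$. Let $a$ be a fiberwise symbol on $Z$. For $x\in Z$, write $a$ in the normal coordinates $y$ of the fiber centered at $x$, and take its Taylor series at $y=0$. This defines an equivariant homomorphism $a\mapsto\hat a$, and hence a homomorphism $\hat\mu:T\Ec\to\Hc(\Kc)$.

Equivalently, we pull $a$ back to the family $Z\times_EZ\to Z$, and identify a neighborhood of the diagonal with a neighborhood of the zero section of $\Vc$. The same operation turns $\nabla_Q$ into a superconnection $\hat\nabla_Q=\hat\nabla^H+\epsilon\,\widehat{\ln Q}$, acting on $\psi,\zeta$ through $d$. It satisfies
$$
[\hat\nabla_Q,\hat a]=\widehat{[\nabla_Q,a]}\ ,\qquad \hat\nabla_Q^2=\widehat{\nabla_Q^2}\ .
$$

With $\alpha=-\i\,\psi\cdot y$, our two \emph{Thom superconnections} are
$$
\AA_0=\hat\nabla_Q+\alpha\ ,\qquad \AA_1=\nabla+\epsilon\ln|p|+\alpha\ .
$$
The difference $\hat\nabla^H-\nabla$ is a one-form with values in formal vector fields, and $\widehat{\ln Q}-\ln|p|$ is a classical symbol. So $\AA_0-\AA_1$ lies in the nilpotent ideal of $\Kc$. Along the segment $\AA_s$ joining them, the curvature of $d_s+\AA_s$ is $-\i\zeta\cdot y$ plus an element of that ideal. By Duhamel's formula, the integrands in (\ref{jlo}) belong to $\Tc$ and are polynomial in $s,t$ in each degree. Thus Lemma \ref{ljlo} applies with the trace $\tau$.

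\begin{proposition}\label{pflat}
One has $\chi^\tau(\hat\mu,\AA_0)=\chi^{\res}(\mu,\nabla_Q)$.
\end{proposition}
{\it Proof:} We have
$$
[\AA_0,\hat a]=\widehat{[\nabla_Q,a]}+[\alpha,\hat a]\ ,\qquad
\AA_0^2=\widehat{\nabla_Q^2}+[\hat\nabla^H,\alpha]+\epsilon[\widehat{\ln Q},\alpha]\ ,
$$
and $[\hat\nabla^H,\alpha]=-\i\zeta\cdot y+\i\psi\cdot\varpi$. Here $\varpi=[\hat\nabla^H,y]+\omega y$ is a vector of one-forms on $Z$, independent of $p$ and $\zeta$.

Split the forms on $Z$ by means of $H$. A term contributes to $\tau$ only if it contains $n$ variables $\psi$ and $n$ vertical differentials of $Z$. Such differentials occur only in $\psi\cdot\varpi$, each with its own $\psi$. These use up all the $\psi$'s, so every other term containing $\psi$ may be dropped. We may therefore replace $[\AA_0,\hat a]$ by $\widehat{[\nabla_Q,a]}$, and $\AA_0^2$ by $\widehat{\nabla_Q^2}-S_0$, where
$$
S_0=-[D,\alpha]
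$$
and $D$ is the restriction of $\hat\nabla^H$ to a fiber of $Z\to E$. Note that $S_0$ is invariant.

Expand the exponentials around $e^{tS_0}$ by Duhamel's formula. It then suffices to prove that, for symbols $a_1,\ldots,a_k$ on a single fiber with one of them compactly supported, and for $t\in\Delta_k$,
\begin{equation}\label{thom}
\tau\big(e^{t_0S_0}*\hat a_1*e^{t_1S_0}*\cdots*\hat a_k*e^{t_kS_0}\big)=\res(a_1\cdots a_k)\ .
\end{equation}

The connection $D$ differentiates only the base point $x$. It is flat, and it commutes with every $\hat a_j$ and with $S_0$. Applying $\partial_{t_{j-1}}-\partial_{t_j}$ to the left side of (\ref{thom}) replaces $\hat a_j$ by
$$
[S_0,\hat a_j]=-[D,[\alpha,\hat a_j]]\ .
$$
The whole word is then a commutator with $D$, and Lemma \ref{ltrace}, applied to the single fiber, shows that its trace vanishes. So the left side of (\ref{thom}) is independent of $t$. It equals $\tau(e^{S_0}*\hat a)$, with $a=a_1\cdots a_k$.

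Since $S_0$ is independent of $p$, we have $e^{S_0}*\hat a=e^{\i\zeta\cdot y}e^{-\i\psi\cdot\varpi}\,\hat a$ as a pointwise product. The last two factors do not contain $\zeta$, so $I$ evaluates them at $y=0$. Moving the base point by $dx$ changes $y$ by $-dx$ at $y=0$. Thus $\varpi=-dx$ there, and
$$
I(e^{S_0}*\hat a)=e^{\i\psi\cdot dx}\,\hat a(x;0,p)\ .
$$
The top term of the exponential is $\i^n(dp\cdot dx)^n/n!$. Hence (\ref{tau}) reduces to (\ref{wod}), with the density at each point $x$ computed in normal coordinates centered at $x$. By (R1) this is $\res(a)$. \cqfd\\

The Todd class will be represented by the closed invariant form
\begin{equation}\label{todd}
\Td=\frac{1}{(2\pi\i)^n}\,\det\frac{R}{e^R-1}\ .
\end{equation}
Let $\rho_*^Y$ be the homomorphism $\rho_*$ of section \ref{sgeo} for the groupoid $Y\cp\Gamma$. It is defined on $T\Ac$, with the cut-off function pulled back from $N$.

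\begin{proposition}\label{plin}
One has
$$
\chi_1^\tau(\hat\mu\circ\sigma_*,\AA_1)=\int_{Y/E}\Td\wedge\chi^{\rm id}(\rho_*^Y,d)\ .
$$
\end{proposition}
{\it Proof:} Give weight $1$ to $p,\psi,\zeta$ and weight $-1$ to $y$. The product $*$ and the commutator with $\AA_1$ preserve weights, and $\AA_1^2$ has weight zero. The trace $\tau$ sees only the terms of weight zero. For $a\in T\Ac$, the element $\hat\mu(\sigma_*a)$ is the sum of $\rho_*^Y(a)$, viewed as a function of degree zero in $p$, and of terms of negative weight. We may therefore replace $\hat\mu\circ\sigma_*$ by $\rho_*^Y$.

If $f$ is a function of $x$ and $p$, then
$$
[\AA_1,f]=d_xf+(\psi-\omega p)\cdot\partial_pf\ .
$$
This is $df$, with $\psi$ written for $dp+\omega p$. In the same notation, $\nabla^2=\i\,y\cdot Rp$ and $[\nabla,\alpha]=-\i\,\zeta\cdot y$ give
$$
-\AA_1^2=S_1+\epsilon\,d\ln|p|\ ,\qquad S_1=\i\,y\cdot w\ ,\qquad w=\zeta-Rp\ .
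$$
We claim that, for $f_1,\ldots,f_k$ independent of $y$ and $\zeta$, and for $t\in\Delta_k$,
\begin{equation}\label{jac}
I\big(e^{t_0S_1}*f_1*e^{t_1S_1}*\cdots*f_k*e^{t_kS_1}\big)=\det\frac{R}{e^R-1}\ f_1\cdots f_k\ ,
\end{equation}
where the exponentials are taken for the product $*$.

On functions independent of $y$, the commutator with $S_1$ is the vector field $-w\cdot\partial_p$. Moving all the exponentials to the left therefore turns the word into $e^{S_1}*g$, where $g(p,\zeta)$ is a product of terms $\exp(s_j\,w\cdot\partial_p)f_j$. The vector field vanishes at $\zeta=Rp$, so
$$
g(p,Rp)=f_1\cdots f_k\ .
$$
Next, let $\phi_t$ be a vector independent of $y$. The product formula gives
$$
S_1*\exp(\i\,y\cdot\phi_t)=\i\,y\cdot(w-R\phi_t)\,\exp(\i\,y\cdot\phi_t)\ .
$$
Hence $e^{tS_1}$ is the pointwise exponential $\exp(\i\,y\cdot\phi_t)$, where $\dot\phi_t=w-R\phi_t$ and $\phi_0=0$. Solving this equation, we find
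$$
e^{S_1}*g=\exp\big(\i\,y\cdot W(\zeta-Rp)\big)\,g(p,\zeta)\ ,\qquad W=\frac{1-e^{-R}}{R}\ .
$$
Substitute $\zeta=Rp+W^{-1}\zeta'$. The exponential becomes $e^{\i\zeta'\cdot y}$, and $g$ is independent of $y$, so $I$ gives $\det W^{-1}\,g(p,Rp)$. Since $R$ is antisymmetric, $\det W^{-1}=\det\big(R/(e^R-1)\big)$. This proves (\ref{jac}).

Expand the exponentials in (\ref{jlo}) around $e^{tS_1}$, and apply (\ref{jac}) at each loop. The forms $R$ and $d\ln|p|$ are invariant, so they factor out, and we obtain
$$
\chi^\tau(\rho_*^Y,\AA_1)=\int_{Y/E}\iota_L\Big((1+\epsilon\,d\ln|p|)\wedge\Td\wedge\chi^{\rm id}(\rho_*^Y,d)\Big)\ .
$$
The last two factors are pulled back from $Y$, and $\iota_L\,d\ln|p|=1$. Both $\iota_L$ and the fiber integral are odd, so $\epsilon$ moves to the front without a sign. Its coefficient is the stated expression. \cqfd

\begin{theorem}\label{tmain}
Let $\pi:M\to B$ be a surjective submersion with an action of a Lie groupoid $G\rightrightarrows B$. For every proper geometric cocycle $(N,E,\Phi,c)$ localized at units, the equality
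$$
\pi^!_G[N,E,\Phi,c]=[N\times_BS^*_\pi M\,,\,E\times_BS^*_\pi M\,,\,\pi_*^{-1}(\Phi)\,,\,\Td(T_\pi M\otimes\cc)\wedge\pi^*(c)]
$$
holds in $HP_\top^{\bullet+1}(\Ac)_{[S^*_\pi M]}$, with the Todd class represented by (\ref{todd}).
\end{theorem}
{\it Proof:} By Propositions \ref{pres} and \ref{pflat}, the left side is represented by $\varphi_1^\tau(\hat\mu,\AA_0)\circ\sigma_*$. By Lemma \ref{ljlo},
$$
\varphi_1^\tau(\hat\mu,\AA_1)-\varphi_1^\tau(\hat\mu,\AA_0)=\ell\circ\partial\ ,
$$
where $\ell$ is obtained from the coefficient of $\epsilon$ in the transgression $\eta$.

The cochain $\ell$ is local. Indeed, by nilpotency its words contain a bounded number of connection and curvature terms, each of bounded degree in $p$. Since $\tau$ selects the degree $-n$, the sum of the degrees of the symbol components involved is bounded below, and the number of $p$-derivatives is bounded. Every $\zeta$ outside the factor $e^{\i\zeta\cdot y}$ comes with a $p$-derivative. So $*$ and $I$ use only a bounded number of $y$-derivatives.

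By Lemma \ref{lloc} we may thus replace $\AA_0$ by $\AA_1$. Proposition \ref{plin} then shows that the left side is represented by
$$
\lambda'(c)\circ\int_{Y/E}\Td\wedge\chi^{\rm id}(\rho_*^Y,d)\circ\Upsilon\ =\ \lambda'\big(\Td\wedge\pi^*(c)\big)\circ\chi^{\rm id}(\rho_*^Y,d)\circ\Upsilon\ .
$$
The equality is Fubini's theorem, since the loops of $Y\cp\Gamma$ fiber over those of $\Gamma$ with the fibers of $Y\to E$. The last cocycle is the definition of the right side. \cqfd

\begin{remark}\label{rnorm}
\textup{The form (\ref{todd}) has components only in degrees $2j$ with $j$ even. Its component of degree $2j$ is $(2\pi\i)^{j-n}$ times that of the Chern-Weil form $\det\big(\frac{\i R/2\pi}{e^{\i R/2\pi}-1}\big)$ written in \cite{P11}. This is the customary factor attached to a cyclic cocycle of degree $2(n-j)-1$. It must appear somewhere in the formula, because the character $\chi^{\rm id}$ contains no power of $2\pi\i$. For the circle and the trivial groupoid, for instance, a direct computation gives $\res(a_0[\ln Q,a_1])=\frac{1}{2\pi\i}\int_{S^*S^1}a_0\,da_1$.}
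\end{remark}

The excision map is adjoint to the index map $\Ind:K_1(\Ac)\to K_0(\Bc)$ \cite{Ni}. With the square (\ref{square}), we recover the index formula of \cite{P11}.

\begin{corollary}
For an elliptic symbol class $[u]\in K_1(\Ac)$ and a proper geometric cocycle localized at units,
$$
\big\langle\tau_*[N,E,\Phi,c]\,,\,\Ind[u]\big\rangle=\big\langle[N\times_BS^*_\pi M,\,Y,\,\pi_*^{-1}(\Phi),\,\Td\wedge\pi^*(c)]\,,\,[u]\big\rangle\ .
$$
\cqfd
\end{corollary}

\end{document}
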